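# A short proof of the circumference bound for essentially 4-connected planar triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabrici, Harant, Mohr and Schmidt proved by discharging that every essentially 4-connected planar triangulation on $n\ge 8$ vertices has a cycle of length at least $\frac23(n+4)$. We give a short proof that uses one extremal choice of a Hamiltonian cycle and one local move, the exchange of two consecutive vertices.

## 1. Introduction

Graphs are finite and simple. A *triangulation* is a maximal planar graph, embedded in the sphere. A 3-connected graph $G$ is *essentially 4-connected* if, for every set $S$ of three vertices, at most one component of $G-S$ has more than one vertex.

**Theorem** (Fabrici, Harant, Mohr and Schmidt [3])**.** *Every essentially 4-connected triangulation on $n\ge 8$ vertices has a cycle of length at least $\frac23(n+4)$.*

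The bound is sharp (see [3, 4]). Insert a vertex of degree 3 into each face of a 4-connected triangulation on $m$ vertices. The result has $n=3m-4$ vertices. The new vertices are independent, so no cycle is longer than $2m=\frac23(n+4)$.

### Previous work

For all essentially 4-connected planar graphs, Jackson and Wormald [4] proved the lower bound $\frac25(n+2)$. Later improvements include $\frac12(n+4)$ in [1] and $\frac58(n+2)$ in [2]. Kessler and Schmidt [5], by discharging, and Wigal and Yu [9], by a quantitative induction on Tutte paths, reached
$$\left\lfloor \tfrac23(n+4)\right\rfloor=\left\lceil \tfrac13(2n+6)\right\rceil \qquad (n\ge 6).$$
Both proofs are long. Because of the rounding, this bound is one less than the Theorem requires unless $n\equiv2\pmod 3$.

The only earlier proof of the full Theorem that I know is the one in [3]. It starts from a lemma of [1] that provides a cycle missing only independent vertices of degree 3, and from the Hamiltonicity of triangulations on at most ten vertices. It then uses two discharging schemes, with twelve rules and about 25 subcases in total.

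### What is new

The contribution of this paper is the proof. It has no discharging rules and uses no lemma from the papers above. It rests on three ideas.

1. We delete *all* vertices of degree 3 and work in the remaining triangulation, which is 4-connected or $K_4$.
2. We measure a Hamiltonian cycle of that triangulation by counting certain components of a subgraph of the dual. This subgraph has maximum degree at most two.
3. We break ties lexicographically, after which a single local move suffices.

Rerouting an edge through a vertex of degree 3, and counting the faces that contain no such vertex, are ideas already used in [3]. Our move is the simplest case of the exchanges in Claim 3 of [3].

Apart from elementary facts about triangulations, we use only the following classical extension of Whitney's theorem [8].

**Tutte's theorem** ([7]; see also [6])**.** *Every edge of a 4-connected planar graph lies on a Hamiltonian cycle.*

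It serves only to supply a starting cycle. The earlier proofs also rest on Tutte's theory.

## 2. Reduction to counting paths

Let $G$ be as in the Theorem. No two vertices $x,y$ of degree 3 are adjacent, since otherwise the third vertices of the two faces at $xy$ would form a 2-cut. Deleting all vertices of degree 3 therefore leaves a triangulation $T$. Each deleted vertex lies in its own face of $T$ and is joined in $G$ to the three corners of that face.

Call a face of $T$ *black* if it contains a deleted vertex, and *white* otherwise. Let $T$ have $m$ vertices and $w$ white faces. Since $T$ has $2m-4$ faces, $n=m+(2m-4-w)$, that is,
$$n+4=3m-w. \tag{1}$$
In particular, $m\ge4$.

Suppose a set $S$ of at most three vertices separates two vertices $u,v$ in $T$. It also separates them in $G$, because the neighbours of each deleted vertex are pairwise adjacent. But $u$ and $v$ have degree at least 4 in $G$, so neither is isolated in $G-S$. This contradicts the hypothesis on $G$. Hence $T$ is $K_4$ or is 4-connected.

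For a Hamiltonian cycle $C$ of $T$, let $D(C)$ be the graph whose vertices are the faces of $T$, two faces being adjacent if they share an edge of $C$. The edges of $D(C)$ correspond to the edges of $C$. A face has at most two edges on $C$, so every component of $D(C)$ is a cycle or a path, possibly a single vertex.

In $D(C)$ or a subgraph of it, a *live path* is a path component that contains at least one white face. Let $p(C)$ be the number of live paths of $D(C)$.

**Lemma 1.** *$G$ has a cycle of length at least $2m-w+p(C)$.*

*Proof.* Orient each cycle of $D(C)$ cyclically. In each path component choose one face, white if possible, and orient the edges away from it. Assign to each edge its head.

This assigns distinct incident faces to the $m$ edges of $C$. The chosen faces are not assigned, so at most $w-p(C)$ edges receive a white face. Reroute every other edge through the deleted vertex in its black face. This lengthens $C$ by at least $m-w+p(C)$. ∎

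By (1), $\frac23(n+4)=2m-\frac23w$. So it suffices to find a Hamiltonian cycle $C$ of $T$ with
$$w\le 3p(C). \tag{2}$$

If $T=K_4$, then (1) gives $w=0$, and any $C$ will do. If $T$ is 4-connected and has no black face, then $G=T$ is Hamiltonian, and the Theorem holds because $n\ge\frac23(n+4)$.

From now on, **$T$ is 4-connected and has a black face**. In particular, $m\ge6$ and $T$ has no vertex of degree 3.

## 3. The move

A vertex is an *ear* of a Hamiltonian cycle $C$ if it forms a face of $T$ with its two neighbours on $C$.

Let $AXYB$ be a path on four faces in $D(C)$. Its edges correspond to three consecutive edges $ab,bc,cd$ of $C$, where $X=abc$ and $Y=bcd$. Let $X'$ be the other face at $ac$, and let $Y'$ be the other face at $bd$.

```
            b
      A   / | \   Y'
         /  |  \
        a X | Y d
         \  |  /
      X'  \ | /   B
            c
```

Replacing the subpath $abcd$ of $C$ by $acbd$ gives another Hamiltonian cycle $C'$. Put $D^-=D(C)-\{X,Y\}$. Then

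- $D(C)$ is $D^-$ together with the path $AXYB$;
- $D(C')$ is $D^-$ together with the path $X'XYY'$.

Here $X',X,Y,Y'$ are distinct, since no face contains all of $a,b,c,d$.

**Lemma 2.** *If $X'$ is not isolated in $D(C)$, then $A$ has degree one in $D(C)$, and $a$ is an ear of $C'$ but not of $C$.*

*Proof.* Let $z$ be the neighbour of $a$ on $C$ other than $b$. The face $X'\ne abc$ contains $ac$ and an edge of $C$, so it is $zac$ or $acd$. In the second case, the faces $abc,bcd,acd$ would give $c$ degree 3. Hence $X'=zac$, and $a$ is an ear of $C'$.

Now $zab$ is not a face, since otherwise $zab,abc,zac$ would give $a$ degree 3. So $a$ is not an ear of $C$. Finally, $A$ contains $ab$ and is neither $zab$ nor $abc$, so it has no other edge on $C$. ∎

## 4. Proof of the Theorem

A *rooted cycle* is a Hamiltonian cycle of $T$, numbered $v_1v_2\dots v_mv_1$ so that the edge $v_mv_1$ lies on a black face. One exists by Tutte's theorem. Its *ear word* is $(\varepsilon_1,\dots,\varepsilon_m)$, where $\varepsilon_i=1$ if $v_i$ is an ear and $\varepsilon_i=0$ otherwise.

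> Choose a rooted cycle $C$ with $p(C)$ maximum and, subject to that, with lexicographically largest ear word.

We show that $C$ satisfies (2).

Consecutive edges in a component of $D(C)$ correspond to consecutive edges of $C$. So we can direct every component in the direction in which $C$ is numbered. For the same reason, a cycle component must use all $m$ edges.

Call a white face *surplus* if it lies on a cycle of $D(C)$, or if at least three white faces precede it on its path. For a surplus face $B$, let $AXYB$ be the directed path on four faces ending at $B$, and use the notation of Section 3. Thus $a,b,c,d$ follow the direction of $C$.

**Lemma 3.** *For every surplus face $B$, the face $X'$ is white and isolated in $D(C)$. If $Y'$ is isolated in $D(C)$, then it is white too.*

*Proof.* If $A$ has degree one in $D(C)$, then only $A,X,Y$ precede $B$ on its path. Since $B$ is surplus, we get:

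$(\ast)$ *If $A$ has degree one in $D(C)$, then $A,X,Y,B$ are all white.*

In passing from $D(C)$ to $D(C')$, only $A$ and $B$ can become isolated, and $A$ only if it had degree one. So no black face becomes isolated. Hence $C'$ still has an edge on a black face and can be rooted, which gives $p(C')\le p(C)$.

Deleting $X$ and $Y$ from $D(C)$ either turns a cycle into a live path or splits a live path into two live paths. Indeed, $B$ is white, and on a path some white face other than $X,Y$ precedes it. So $D^-$ has $p(C)+1$ live paths.

Adding $X'XYY'$ to $D^-$ either closes a path into a cycle or joins two paths into one. This lowers the number of live paths by at most one, and lowers it only if both $X'$ and $Y'$ lie on live paths of $D^-$. Since $p(C')\le p(C)$, the number does drop. Therefore $p(C')=p(C)$, and each of $X',Y'$ is white if it is isolated in $D(C)$.

It remains to show that $X'$ is isolated. Suppose it is not. By Lemma 2 and $(\ast)$, the faces $A,X,Y,B$ are all white. These are all the faces incident with $ab$, $bc$ or $cd$, so none of these edges is $v_mv_1$. Hence
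$$(a,b,c,d)=(v_i,v_{i+1},v_{i+2},v_{i+3})\quad\text{for some }1\le i\le m-3.$$
Root $C'$ by exchanging the numbers of $b$ and $c$. The vertices $v_1,\dots,v_{i-1}$ keep their neighbours on the cycle, so $\varepsilon_1,\dots,\varepsilon_{i-1}$ do not change. By Lemma 2, $\varepsilon_i$ changes from 0 to 1. Since $p(C')=p(C)$, this contradicts the choice of $C$. ∎

Let $s$ be the number of surplus faces and $q$ the number of isolated white faces of $D(C)$. Each of the other $p(C)-q$ live paths contains at most three white faces that are not surplus. Hence
$$w\le q+3\bigl(p(C)-q\bigr)+s=3p(C)+s-2q.$$
By Lemma 3, $B\mapsto X'$ maps surplus faces to isolated white faces. If this map is at most two-to-one, then $s\le 2q$, and (2) follows.

Otherwise some face $X'$ is the image of three surplus faces. Since $X$ determines $B$, each of the three sides of $X'$ plays the role of $ac$ once. The three corresponding paths $abc$ together form all of $C$, so $m=6$. Every vertex plays the role of $b$ or $c$, and is therefore an ear.

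Thus $T$ is the octahedron, and $D(C)$ consists of a 6-cycle and the two isolated faces $v_1v_3v_5$ and $v_2v_4v_6$. These are $X'$ and $Y'$, so both are white by Lemma 3, and $p(C)=2$. By (1), $w=14-n\le6=3p(C)$.

So (2) holds in either case, and Lemma 1 gives a cycle in $G$ of length at least
$$2m-w+\frac w3=\frac23(3m-w)=\frac23(n+4). \qquad ∎$$
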